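\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\resK}{\widetilde{\K}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\oF}{\overline{F}}
\newcommand{\oR}{\overline{R}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\tm}{\tilde{m}}
\newcommand{\eps}{\varepsilon}
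\newcommand{\val}{\operatorname{val}}
\newcommand{\ddiv}{\operatorname{div}}

\title[Lifting partitions without genericity]{The thirteen lifting partitions of tropical tritangent classes to smooth space sextic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each of the 15 tritangent classes of a smooth tropical space sextic receives eight classical tritangent planes. Their distribution among the members of the class is a partition of 8. Cueto, Markwig and Ren proved that six partitions occur when the classical curve is generic.

We remove the genericity hypothesis. Over any algebraically closed, non-trivially valued field of residue characteristic other than 2, exactly thirteen partitions occur: the ten partitions into powers of two, together with $4+3+1$, $3+2+2+1$ and $3+2+1+1+1$. In particular, a tropical tritangent can have exactly three lifts, but never five, six or seven. The proof uses the monodromy of square roots around the cycles of the tropical curve and needs no classification of local tangencies.
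\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A smooth curve $X=V(f)$ of bidegree $(3,3)$ in $\pr^1\times\pr^1$ becomes a space sextic under the Segre embedding. It has 120 tritangent planes, one for each odd theta characteristic. We study their tropicalizations over an algebraically closed field $\K$ with a non-trivial non-Archimedean valuation whose residue field $\resK$ has characteristic different from 2.

Suppose that the tropical curve $\Gamma$ of $f$ is smooth. By work of Harris and Len~\cite{HL} and of Jensen and Len~\cite{JL}, the tropical tritangents to $\Gamma$ form 15 classes, and eight classical tritangents tropicalize into each class. The \emph{lifting multiplicity} of a tropical tritangent is the number of classical ones lying over it. The non-zero multiplicities within a class form a partition of 8, called its \emph{lifting partition}. We use exponential notation, so $3\,2^2\,1$ stands for $3+2+2+1$.

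These numbers are known when $\operatorname{char}\resK\neq 2,3$ and $f$ is \emph{generic relative to $\Gamma$}. This hypothesis asks that $X$ have no hyperflexes and that certain overdetermined systems of local tangency equations be inconsistent. In that setting, Cueto, Len, Markwig and Ren~\cite[Theorem 1.2]{CLMR} found that the multiplicities are $0$, $1$, $2$, $4$ or $8$. Cueto, Markwig and Ren~\cite[Theorem 1.1]{CMR} then proved that the lifting partitions are precisely
\[
8,\qquad 4^2,\qquad 4\,2^2,\qquad 2^4,\qquad 2^2\,1^4\qquad\text{and}\qquad 1^8.
\]

Our main result answers the same question with no condition on $f$ or on the edge lengths of $\Gamma$. A tritangent plane to a special curve may have a vanishing coefficient, so we replace each class by its closure in $\mathbb{TP}^3$. This convention does not affect the list (see Remark~\ref{rm:open}).

\begin{theorem}\label{thm:main}
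Let $f$ be any polynomial of bidegree $(3,3)$ over $\K$ with smooth tropicalization $\Gamma$. The lifting partition of each tritangent class of $\Gamma$ is either one of the ten partitions of $8$ into powers of two, or one of
\[
4\,3\,1,\qquad 3\,2^2\,1,\qquad 3\,2\,1^3.
\]
Each of these thirteen partitions occurs over $\K$. In particular, the possible lifting multiplicities are exactly $0$, $1$, $2$, $3$, $4$ and $8$.
\end{theorem}

Thus seven new partitions appear, and multiplicities need not be powers of two. The nine partitions that never occur are the six with a part equal to 5, 6 or 7, together with $3^2\,2$, $3^2\,1^2$ and $3\,1^5$.

The restrictions come from a finer statement. We index the tritangent classes by the non-empty sets $S$ of interior lattice points of the Newton polygon of $f$. Let $k$ be the number of connected components of the graph induced on $S$ by the Newton subdivision. By a \emph{fiber} we mean the set of all lifts of one tropical tritangent.

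\begin{theorem}\label{thm:refined}
The eight lifts of a tritangent class split into $2^{k-1}$ blocks of equal size, each of which is a union of fibers. If $k\leq 2$, each block $\cB$ carries a chain
\[
\cB=\cA_0\supset\cA_1\supset\dots\supset\cA_r
\]
of unions of fibers, where $|\cA_{i}|=|\cA_{i-1}|/2$ and $\cA_r$ is a single fiber. If $r=3$, no fiber has more than two elements.
\end{theorem}

Table~\ref{tab:partitions} lists the partitions compatible with each value of $k$ and $r$.

\begin{table}[ht]
\begin{tabular}{|c|c|}
\hline
Invariants & The lifting partition\\
\hline\hline
$k=1$, $r=0$ & is $8$\\ \hline
$k=1$, $r=1$ & is $4$ followed by a partition of $4$\\ \hline
$k=1$, $r=2$ & is $2^2$ or $2\,1^2$, followed by a partition of $4$\\ \hline
$k=2$ & has all its parts in $\{1,2,4\}$\\ \hline
$r=3$ or $k\geq 3$ & has all its parts in $\{1,2\}$\\ \hline
\end{tabular}
\medskip
\caption{Restrictions imposed by Theorem~\ref{thm:refined}.\label{tab:partitions}}
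\end{table}

Lifting questions of this kind were first studied for bitangents to plane quartics. Len and Markwig~\cite{LM} determined the generic lifting partitions there, Cueto and Markwig~\cite{CM} classified the bitangent classes, and Geiger~\cite{Gei} removed genericity conditions on the tropical quartic from the real count. From~\cite{LM} we borrow the idea of reading tangency conditions from initial forms. The indexing of classes by cycles goes back to Zharkov~\cite{Zha}, and our description of the eight lifts by signs follows the Weil pairing argument of~\cite{JL}. We do not use the 38 local tangency types of~\cite{CLMR} or the local moves of~\cite{CMR}. Instead, we compare all lifts in a block with a single tropical tritangent, their tropical sum, and we show that the drop of each coefficient is controlled by one sign.

In Section~\ref{sec:classes} we describe the classes and attach signs to their lifts. Section~\ref{sec:blocks} constructs the blocks. Section~\ref{sec:proof} proves Theorem~\ref{thm:refined} and the restrictions in Theorem~\ref{thm:main}. Section~\ref{sec:examples} realizes the thirteen partitions.

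\section{Tropical tritangent classes and their lifts}\label{sec:classes}

Enlarging $\K$ changes neither the tritangents nor their tropicalizations. In the proofs we therefore take $\K$ complete, with value group $\RR$. We write $\log|\cdot|=-\val$ and fix a splitting $n\mapsto t^n$ of the valuation.

Set $\Delta=\{0,1,2,3\}^2$ and write $f=\sum_{q\in\Delta}m_q$, where $m_q=f_q\,x^{q_1}y^{q_2}$. For $w\in\RR^2$ put $M_q(w)=\log|f_q|+\langle q,w\rangle$. The \emph{chamber} $F_q$ is the open set where $M_q$ exceeds all other $M_{q'}$, and $\Gamma$ is the complement of the chambers. Smoothness means that the Newton subdivision is a unimodular triangulation of the square $[0,3]^2$. We write $w^\vee=\{q: w\in\oF_q\}$, and we let $[q,q']^\vee$ be the edge or leg of $\Gamma$ between $F_q$ and $F_{q'}$. The interior points of $\Delta$ form the set
\[
I=\{a,b,c,d\},\qquad a=(1,1),\quad b=(2,1),\quad c=(1,2),\quad d=(2,2).
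\]
Each $q\in\Delta$ is congruent modulo 2 to exactly one point of $I$, which we denote by $\bar q$. We use the symmetries of the square freely.

A plane corresponds to a $(1,1)$-form $\ell$, which we record as
\[
h=xy\,\ell=\sum_{p\in I}u_p\,m_p .
\]
Its tropicalization is the vector $g(h)=(\log|u_p|)_{p\in I}$, up to adding a constant. Let $G$ be any vector in $(\RR\cup\{-\infty\})^I$ other than $(-\infty,\dots,-\infty)$. We say that $p\in I$ is \emph{active} at $w$ if it maximizes $G_p+M_p(w)$. Let $R_p$ be the open convex set where $p$ is the only active point.

If $G$ is \emph{finite}, that is $G\in\RR^I$, then $p$ is active exactly on $\oR_p$, and the complement of the four regions is a tropical $(1,1)$-curve $\Lambda$. We write $p|p'$ for its edge or leg between $R_p$ and $R_{p'}$. The left, right, down and up legs are $a|c$, $b|d$, $a|b$ and $c|d$. Following~\cite{CLMR,CMR}, the curve $\Lambda$ is \emph{tritangent} to $\Gamma$ if every component of $\Lambda\cap\Gamma$ has even stable intersection multiplicity. The \emph{tritangent classes} are the connected components of the set of such curves.

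\begin{definition}
For $S\subseteq I$, let $\Omega_S$ be the set of all $G$ satisfying
\[
F_p\subseteq R_p\ \text{ for } p\in S\qquad\text{and}\qquad F_q\cap R_{\bar q}=\emptyset\ \text{ for } q\in\Delta\smallsetminus S.
\]
Equivalently, whenever $R_p$ meets $F_q$, we have $q\in S$ if and only if $\bar q=p$.
\end{definition}

The two conditions say that $G_{\bar q}+M_{\bar q}$ is at least, respectively at most, the maximum of the other three functions on $F_q$. Hence the sets $\Omega_S$ are closed, and they are stable under adding constants and taking coordinatewise maxima. (The analogous tropical convexity for bitangent classes is in~\cite{CM}.) They are pairwise disjoint. If $G_p$ is a largest coordinate of $G\in\Omega_S$, then $F_p\subseteq R_p$, so $p\in S$. In particular, $\Omega_\emptyset$ is empty.

\begin{proposition}\label{pr:classes}
For finite $G$, the following are equivalent:
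\begin{enumerate}[(i)]
\item $\Lambda$ is tritangent to $\Gamma$;
\item no edge or leg $p|p'$ of $\Lambda$ meets a chamber $F_q$ with $\bar q\in\{p,p'\}$;
\item $G\in\Omega_S$ for some $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
The stable intersection multiplicity at a point of $\Lambda$ is the sum of the outgoing slopes of $M=\max_qM_q$ along $\Lambda$. Give the edge or leg $p|p'$, with primitive direction $n$, the parity $\langle p,n\rangle+1$. These parities add up to zero at each vertex of $\Lambda$. They also agree with the slopes $0$ or $3$ of $M$ at the far ends of the legs. As $\Lambda$ is a tree, (i) holds if and only if the slope of $M$ has the assigned parity throughout $\Lambda\smallsetminus\Gamma$. Inside $F_q$ this says that $\langle q-p,n\rangle$ is odd, that is, $\bar q\notin\{p,p'\}$. So (i) is equivalent to (ii).

Condition (ii) says that each $F_q$ is contained in $R_{\bar q}$ or disjoint from it. Containment is impossible for $q\notin I$. For instance, if $q_1=0$, then $F_q$ contains a ray pointing left, while $R_b$ and $R_d$ do not. So (ii) is equivalent to (iii).
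\end{proof}

\begin{corollary}\label{cor:legs}
Neither the right leg nor the up leg of a tritangent $\Lambda$ overlaps an edge of $F_a$.
\end{corollary}

\begin{proof}
If the right leg $b|d$ overlaps an edge of $F_a$, then at the right end of that edge it enters a chamber $F_{(2,j)}$. This contradicts Proposition~\ref{pr:classes}(ii). The up leg is symmetric.
\end{proof}

We now turn to the classical curve, using the following facts from~\cite{BPR1,BPR2}. Being smooth, $\Gamma$ embeds in $X^{\mathrm{an}}$ as a skeleton of the part of $X$ in the torus, and its complement there is a union of open discs. For $w\in\Gamma$, let $X_w$ be the curve in the torus over $\resK$ defined by $f_w=\sum_{q\in w^\vee}\tm_q$, where $\tm_q$ is the initial form of $m_q$. It is a projective line with one puncture for each direction of $\Gamma$ at $w$.

Every $\phi\in\K(X)^*$ has a reduction in $\resK(X_w)^*$. The order of this reduction at a point of $X_w$ counts the zeros minus the poles of $\phi$ specializing there. Its order at a puncture is the slope of $-\log|\phi|$ in the corresponding direction. If $\phi$ is a polynomial whose initial form does not vanish identically on $X_w$, then that initial form is the reduction.

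Put $\omega=dx/(xy\,\partial_yf)$. Theta characteristics correspond to functions $h\in\K(X)^*$ with $\ddiv(h\omega)$ divisible by two, modulo squares. The two trigonal pencils of $X$ are distinct, so every theta characteristic has $h^0\leq 1$. The odd ones are represented by the tritangents $h=\sum u_pm_p$. Below, $[\,\cdot\,]$ is $1$ or $0$ according to whether the enclosed statement holds.

\begin{lemma}\label{lm:parity}
If $h$ represents a theta characteristic, there is a unique $S=S(h)\subseteq I$ such that all slopes of $\log|h/m_q|$ along each edge or leg $[q,q']^\vee$ are congruent to $1+[q\in S]+[q'\in S]$ modulo $2$. If $h$ is a tritangent, then $g(h)\in\Omega_S$.
\end{lemma}

\begin{proof}
The form $\omega$ has no zeros or poles in the torus. Hence the outgoing slopes of $\log|h/m_q|$ at any point of $\Gamma$ have even sum. In particular, the slope along $[q,q']^\vee$ has constant parity, which we write as $1+\beta(q,q')$.

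At the end of a leg, $m_q\omega$ has a simple pole, so $\beta=0$ on legs. At a vertex dual to $\{q,q',q''\}$, the slope of $\log|m_{q'}/m_q|$ along $[q',q'']^\vee$ is 1, so the three values of $\beta$ add up to zero. Thus $\beta$ is a cocycle modulo 2 on the triangulated square that vanishes on the boundary. It is therefore the coboundary of the indicator function of a unique $S\subseteq I$.

Now let $h$ be a tritangent and suppose $R_p\neq\emptyset$. On $\Gamma\cap R_p$ we have $|h|=|u_pm_p|$. The slope along $[q,q']^\vee\cap R_p$ is thus $\pm\det(p-q,q'-q)\equiv 1+[\bar q=p]+[\bar q'=p]$. Since $R_p$ is open and convex, the parity of $[q\in S]+[\bar q=p]$ is the same for all chambers $F_q$ meeting $R_p$. It is even for the corner $q$ of $\Delta$ nearest to $p$, whose chamber meets $R_p$. So $g(h)\in\Omega_S$.
\end{proof}

Let $\cL_S$ be the set of tritangents, up to scaling, with $S(h)=S$. Identify the 2-torsion $J$ of the Jacobian with the functions having even divisor, modulo squares. Let $J_0\subseteq J$ consist of those $\phi$ for which all slopes of $\log|\phi|$ on $\Gamma$ are even.

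All reductions of a function $\phi\in J_0$ are squares. Since $\operatorname{char}\resK\neq2$, it has a square root near each point of $\Gamma$ and on each complementary disc. We let $\eps_p(\phi)=\pm1$ be the monodromy of $\sqrt\phi$ around the cycle $\partial F_p$, for $p\in I$. If $\phi$ reduces to 1 at every point of $\partial F_p$, then $\eps_p(\phi)=1$ by the binomial series. The next statement is a version of~\cite[Theorem 4.5]{JL} that keeps track of these signs.

\begin{proposition}\label{pr:signs}
Let $S\neq\emptyset$. Then $|\cL_S|=8$. For any $h_0\in\cL_S$, the map $h\mapsto(\eps_p(h/h_0))_{p\in I}$ is a bijection from $\cL_S$ onto the set of $\eps\in\{\pm1\}^I$ with $\prod_{p\in S}\eps_p=1$.
\end{proposition}

\begin{proof}
A function in $J_0$ with trivial monodromy is a square, so $J_0$ injects into $\{\pm1\}^I$. By Lemma~\ref{lm:parity}, the map $h/h'\mapsto S(h)\triangle S(h')$ injects $J/J_0$ into the group of subsets of $I$. As $|J|=2^8$, both maps are bijective. So for each $S$, the theta characteristics with that value of $S$ form a $J_0$-torsor.

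Fix $\theta_0$ with $S(\theta_0)=\emptyset$. No element of $\theta_0+J_0$ is effective, because $\Omega_\emptyset=\emptyset$. The Riemann--Mumford relation~\cite{Mum} then gives
\[
(-1)^{h^0(\theta+\phi)+h^0(\theta)}=\langle\theta-\theta_0,\phi\rangle
\]
for every theta characteristic $\theta$ and every $\phi\in J_0$, where $\langle\cdot,\cdot\rangle$ is the Weil pairing. Taking $\theta\in\theta_0+J_0$ shows that $J_0$ is isotropic, hence equal to its orthogonal complement. So the right side is a character $\chi_S$ of $J_0$ depending only on $S=S(\theta)$. It is non-trivial for $S\neq\emptyset$, and $\chi_S=\prod_{p\in S}\chi_{\{p\}}$. Thus $\cL_S$ is a torsor under $\ker\chi_S$.

It remains to see that $\chi_{\{p\}}=\eps_p$. For $h\in\cL_{\{p\}}$, the coordinate $g_p(h)$ is the unique largest one, so $\oF_p\subseteq R_p$. The ratio of two such tritangents, scaled to have $u_p=1$, reduces to 1 along $\partial F_p$. So $\ker\chi_{\{p\}}\subseteq\ker\eps_p$, and both subgroups have index two.
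\end{proof}

A general automorphism of $\pr^1\times\pr^1$ close to the identity preserves $\Gamma$ and makes all coefficients of all tritangents non-zero. Hence every $\Omega_S$ with $S\neq\emptyset$ has finite points. Stability under constants and maxima shows that these points form a connected dense subset. By Proposition~\ref{pr:classes}, the 15 sets $\Omega_S$, taken modulo constants, are the closures of the tritangent classes. The lifts of the class $\Omega_S$ are the elements of $\cL_S$. From now on we fix $S$ and $h_0$, and abbreviate $\eps_p(h/h_0)$ to $\eps_p(h)$.

We end this section with the local condition that will be used throughout. Let $h\in\cL_S$ and let $G\in\Omega_S$ satisfy $G\geq g(h)$ coordinatewise. When $G_p$ is finite, let $\tu_p\in\resK$ be the residue of $u_pt^{G_p}$. It vanishes exactly when $g_p(h)<G_p$. For $w\in\Gamma$, set
\[
H_w=\sum_{p\text{ active at }w}\tu_p\,\tm_p ,
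\]
where activity refers to $G$. Either $H_w$ vanishes identically on $X_w$, or it is the reduction of $h$. In the second case Lemma~\ref{lm:parity} yields the \emph{parity rule}:
\begin{enumerate}
\item[(P)] All zeros of $H_w$ on $X_w$ have even order. At a puncture pointing along $[q,q']^\vee$, the order of $H_w/\tm_q$ is even if and only if exactly one of $q,q'$ lies in $S$.
\end{enumerate}

\section{The blocks of a tritangent class}\label{sec:blocks}

In this section we study the coefficients $u_p$ with $p\in S$. Adjacency and components of $S$ always refer to the Newton subdivision.

\begin{lemma}\label{lm:active}
Let $G\in\Omega_S$, $p\in S$ and $w\in\oF_p$. Suppose that $p'\neq p$ is active at $w$. Then one of the following holds:
\begin{enumerate}[(i)]
\item $p'\in S\cap w^\vee$;
\item $w^\vee=\{p,q,q'\}$ with $q,q'\notin S$, and $p'-p=i(q-p)+j(q'-p)$ for some integers $i,j\geq1$. In this case $G_{p'}>G_p$.
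\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $p$ is active on all of $\oF_p$. If $p'\in w^\vee$, then $G_p=G_{p'}$, so $p'$ is active along $[p,p']^\vee$. No third point is active at a general point of this edge. Hence $R_{p'}$ meets $F_{p'}$, and $p'\in S$.

If $p'\notin w^\vee$, then $G_{p'}>G_p$. The function $M_{p'}-M_p$ attains its maximum on $\oF_p$ at $w$, so $p'-p$ lies in the cone spanned by $w^\vee-p$. This vector is primitive and is not a generator. So $w$ is a vertex and $i,j\geq1$. If $q$ were in $S$, the same argument applied to $q$ would give $1-i-j\geq0$. Hence $q\notin S$, and likewise $q'\notin S$.
\end{proof}

In case (ii) we call $w$ a \emph{pinch} of $G$ on $F_p$.

\begin{lemma}\label{lm:pinch}
Let $h\in\cL_S$ and $G\in\Omega_S$ with $G\geq g(h)$.
\begin{enumerate}[(i)]
\item If $p,p'\in S$ are adjacent, then $G_p=G_{p'}$ and $\tu_p=\tu_{p'}$.
\item Let $w$ be a pinch, with $p,p',q,q'$ as in Lemma~\ref{lm:active}(ii), and suppose $\tu_{p'}\neq0$. Then $p'=q+q'-p$ and
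\begin{equation}\label{eq:pinch}
\tu_{p'}\,\tm_{p}\,\tm_{p'}=-4\,\tu_p\,\tm_q\,\tm_{q'}.
\end{equation}
Moreover, $H_w=\tu_p\tm_p(1+2z)^2$ on $X_w$, where $z=\tm_q/\tm_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), both points are active along $[p,p']^\vee$, so $G_p=G_{p'}$. At a general point $w$ of this edge, $H_w/\tm_p$ restricts to the constant $\tu_p-\tu_{p'}$ on $X_w$. A non-zero constant would violate (P).

For (ii), we first list the possible values of $i+j$. Take $p=a$ and consider the cone spanned by $q-a$ and $q'-a$. If $b-a$ is interior to it, the generators are $(n_1,-1)$ and $(n_2,n_3)$ with $n_3\in\{1,2\}$ and $n_1n_3+n_2=1$. The case of $c-a$ is symmetric. If only $d-a$ is interior, the cone is the positive quadrant. Up to exchanging $x$ and $y$, this leaves six cases. The table gives $i+j$ for each $p'$ with $i,j\geq 1$.
\[
\begin{array}{c|cccccc}
q,\,q' & (0,0),(3,2) & (1,0),d & (2,0),c & (3,0),(0,2) & (1,0),(2,3) & b,c\\ \hline
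p'=b & 2&2&2&2&3&-\\
p'=c & -&-&-&3&-&-\\
p'=d & -&-&3&5&2&2
\end{array}
\]
In each column the values are distinct, and the only even one is 2.

On $X_w$ we have $\tm_{q'}/\tm_p=-1-z$. So $H_w/\tm_p$ is a polynomial in $z$, to which an active $p'$ contributes a non-zero multiple of $\tu_{p'}z^i(1+z)^j$. By the table it is non-constant. By (P) all its roots, including any at $0$ or $-1$, have even order. Its degree is therefore even, so it equals $\tu_p+\lambda z(1+z)$ with $\lambda\neq0$. This is a square only for $\lambda=4\tu_p$, which gives the claims.
\end{proof}

For a component $Z$ of $S$, put $\eps_Z=\prod_{p\in Z}\eps_p$. A \emph{block} is a set of all lifts sharing the same values of all $\eps_Z$. By Proposition~\ref{pr:signs}, there are $2^{k-1}$ blocks of size $2^{4-k}$. On each of them, the signs $(\eps_p)_{p\notin S}$ take all possible values equally often.

\begin{proposition}\label{pr:blocks}
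Let $n_Z(h)$ be the number of pinches of $g(h)$ on the chambers indexed by $Z$. Then $\eps_Z(h)=(-1)^{n_Z(h)+n_Z(h_0)}$. In particular, each block is a union of fibers.
\end{proposition}

\begin{proof}
Take $G=g(h)$ and $p_0\in Z$, and set $\psi=h/(u_{p_0}\sum_{p\in Z}m_p)$. The mod 2 cycle $\sum_{p\in Z}\partial F_p$ consists of the edges $[p,q]^\vee$ with $p\in Z$ and $q\notin S$. Let $w$ be a point on it.

If $w$ is not a pinch, the two previous lemmas give $H_w=\tu_{p_0}\sum_{p\in Z\cap w^\vee}\tm_p$. A non-empty proper partial sum of $f_w$ is non-zero on $X_w$, so $\psi$ reduces to 1. If $w$ is a pinch, then $\psi$ reduces to $(1+2z)^2$. The function $1+2z$ takes the values $1$ and $-1$ at the two punctures along the cycle. Hence $\sqrt\psi$ has monodromy $(-1)^{n_Z(h)}$ around the cycle. Comparing with $h_0$ gives the formula.
\end{proof}

\begin{corollary}\label{cor:twoBlocks}
If $k=2$, then for each block there is a component $Z$ of $S$ such that every lift in the block has a pinch on a chamber of $Z$.
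\end{corollary}

\begin{proof}
By Lemma~\ref{lm:active}, a component on which $g(h)$ attains its maximum has no pinch. So the two numbers $n_Z(h)$ are never both odd. Passing to the other block changes both parities, so they are never both even either. Take the component for which $n_Z$ is odd on the given block.
\end{proof}

\section{Proof of the lifting partition theorem}\label{sec:proof}

Assume $k\leq2$ and fix a block $\cB$. Write $S=Z_1\sqcup Z_2$, where $Z_2$ is empty if $k=1$, and is the component from Corollary~\ref{cor:twoBlocks} if $k=2$. Scale each $h\in\cB$ so that $u_{p_0}=1$ for a fixed $p_0\in Z_1$. Then $h,h'\in\cB$ lie in the same fiber exactly when $g(h)=g(h')$.

Let $G$ be the coordinatewise maximum of the vectors $g(h)$ for $h\in\cB$ and of one finite point of $\Omega_S$ with very negative coordinates. Then $G$ is a finite point of $\Omega_S$, and $G_p=\max_{h\in\cB}g_p(h)$ for $p\in S$. In this section, $\Lambda$, $R_p$, $\tu_p$ and $H_w$ all refer to $G$. We regard each $\tu_p$ as a function on $\cB$, and our task is to find where it vanishes. By Lemma~\ref{lm:pinch}(i), $\tu_p=1$ for $p\in Z_1$.

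Put $W_p=\oR_p\cap\oF_p$. For $p\notin S$, this is an intersection of two convex polygons with disjoint interiors. So it is a segment, a point or empty.

\begin{definition}
A point $p\in I$ is \emph{tied} if $p\in Z_2$, or if $p\notin S$ and $W_p$ is a segment. It is a \emph{fork} if $p\notin S$ and $W_p$ has at most one point.
\end{definition}

\begin{lemma}\label{lm:tied}
If $p$ is tied, there are $p'\in I$ and $\lambda\in\resK^*$ such that $\tu_p=\lambda\tu_{p'}$ wherever $\tu_{p'}\neq0$. Moreover, $G_{p'}>G_p$, and $\oR_{p'}$ meets $\oF_{p''}$ for some $p''\in I\smallsetminus\{p'\}$.
\end{lemma}

\begin{proof}
Suppose $p\in Z_2$, and pick $h\in\cB$ with $g_p(h)=G_p$. Then $g(h)$ has a pinch $w$ on some $F_{p''}$ with $p''\in Z_2$. Let $p'\neq p''$ be active there for $g(h)$. Since $G\geq g(h)$, with equality on $Z_2$, the point $p'$ is also active at $w$ for $G$. The claims follow from Lemmas~\ref{lm:active} and~\ref{lm:pinch}.

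Suppose $p\notin S$. The segment $W_p$ lies in an edge $[p,q]^\vee$ of $\Gamma$ and in an edge or leg $p|p'$ of $\Lambda$. The sets $F_p$ and $R_p$ lie on opposite sides of it, so $q-p=p-p'$. Thus $q\notin I$ and $G_{p'}>G_p$. At a general $w\in W_p$, the function $H_w/\tm_p$ restricts to a constant $\tu_p-\lambda\tu_{p'}$ on $X_w$, with $\lambda\neq0$ independent of $h$. By (P) this constant is zero.
\end{proof}

For each tied $p$ we choose one such $p'$ and call it the \emph{parent} of $p$. The \emph{parents} of a fork $p$ are all points $p'\neq p$ that are active somewhere on $\oF_p$. Points of $Z_1$ have no parents. The next lemma, which we state for $a$ by symmetry, shows that a fork is rarely a parent.

\begin{lemma}\label{lm:forkShape}
Suppose that $a$ is a fork with $W_a=\{w\}$. Let $A\neq\emptyset$ be the set of points other than $a$ that are active at $w$.
\begin{enumerate}[(i)]
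\item The cell $w^\vee$ contains a boundary point of $\Delta$ and no point of $A$.
\item If $a$ is a parent, then up to exchanging $x$ and $y$ we have $A=\{c\}$, and $w^\vee$ is $\{a,(0,1),(2,0)\}$ or $\{a,(0,0),b\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\oR_a$ lies in the cone $w+\{n:\langle p-a,n\rangle\leq0\text{ for all }p\in A\}$ and agrees with it near $w$. This cone contains $w-\RR^2_{\geq0}$. As $W_a=\{w\}$, the point $w$ minimizes on $\oF_a$ some linear form with positive coefficients. Thus the cone spanned by $w^\vee-a$ meets the open negative quadrant. Up to exchanging $x$ and $y$, the cell $w^\vee$ is one of
\begin{align*}
(\alpha)&\quad \{a,(0,0)\},\\
(\beta_i)&\quad \{a,(0,0),(i,i+1)\},\quad i=0,1,2,\\
(\gamma_i)&\quad \{a,(0,1),(i,0)\},\quad i=1,2,3.
\end{align*}
Both directions of $\partial F_a$ at $w$ leave $\oR_a$. Applying this to the edge $[a,(0,0)]^\vee$ gives $b,c\in A$ in case $(\alpha)$, and $b\in A$ in the cases $(\beta_i)$.

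Claim (i) could only fail in case $(\beta_1)$ with $c\in A$. But then $b,c\in A$, so $\partial R_c$ leaves $w$ in direction $(1,1)$ or $(0,1)$. Both directions enter $F_c$, contradicting Proposition~\ref{pr:classes}(ii).

For (ii), note that $\oR_a$ meets $\oF_p$ for some $p\in\{b,c,d\}$, since $a$ is a parent. Set
\[
\Pi=\operatorname{conv}(w^\vee)+\sum_{p'\in A}\RR_{\geq0}(p'-a).
\]
If $p\in\Pi$ and $w'\in\oR_a$, then $\langle p,w'-w\rangle\leq\max_{q\in w^\vee}\langle q,w'-w\rangle$. If also $p\notin w^\vee$, this gives $M_p(w')<\max_qM_q(w')$, so $\oR_a$ misses $\oF_p$.

This argument applies to all three of $b,c,d$ when $b,c\in A$, by (i). It also does so when $d\in A$ in case $(\beta_0)$ or $(\gamma_i)$. Indeed, $c=(0,1)+(1,1)$, and in case $(\gamma_i)$ the point $b-\frac1i(1,1)$ lies between $a$ and $(i,0)$. These situations are therefore excluded, and three possibilities remain.
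\begin{itemize}
\item $A=\{b,d\}$ in case $(\beta_1)$ or $(\beta_2)$. The right leg of $\Lambda$ starts at $w$. It overlaps $[a,c]^\vee$ in the first case and enters $F_{(2,3)}$ in the second. This contradicts Corollary~\ref{cor:legs} and Proposition~\ref{pr:classes}(ii), respectively.
\item $A=\{b\}$. Then $w$ is interior to the down leg $a|b$. So $F_a$ has no vertical edge at $w$, that is, $(0,1)\notin w^\vee$. In case $(\beta_2)$ the leg meets $F_{(2,3)}$, which is forbidden since $(2,3)\equiv b$. This leaves $(\beta_1)$, the mirror image of the second cell in (ii).
\item $A=\{c\}$. Then we are in a case $(\gamma_i)$, and $w$ is interior to the left leg $a|c$. So $F_a$ has no horizontal edge at $w$, and $i\neq1$. For $i=3$ the leg meets $F_{(3,0)}$, which is forbidden since $(3,0)\equiv c$. This leaves $(\gamma_2)$, the first cell in (ii).\qedhere
\end{itemize}
\end{proof}

If $p'$ is a parent of a fork $p$ and is active at $w\in\oF_p$, then $G_{p'}-G_p\geq M_p(w)-M_{p'}(w)\geq0$. Equality throughout would give $w\in W_p$ and $p'\in w^\vee$, against Lemma~\ref{lm:forkShape}(i). So a parent always has a strictly larger coordinate of $G$ than its child. We may therefore list $I$ as $p_1,\dots,p_4$ with parents before their children. For any such order, set
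\[
\cB_n=\{h\in\cB:\ \tu_{p_1},\dots,\tu_{p_n}\text{ are all non-zero}\},\qquad 0\leq n\leq4.
\]

Let $p$ be a fork with $W_p=\{w\}$, and fix values for the residues of its parents. We call $\lambda\in\resK$ \emph{admissible} if setting $\tu_p=\lambda$ gives a non-zero function $H_w$ on $X_w$ that obeys (P). We call $p$ \emph{critical} if $0$ is admissible. The following is the main step of the proof.

\begin{proposition}\label{pr:chain}
For $n=1,\dots,4$, the following hold.
\begin{enumerate}[(i)]
\item The set $W_{p_n}$ is non-empty.
\item If $p_n$ is a parent, then $\tu_{p_n}$ is constant on $\cB_n$.
\item If $p_n$ is a fork that is critical for the values taken by its parents on $\cB_{n-1}$, then $\cB_n$ is a half of $\cB_{n-1}$ obtained by fixing $\eps_{p_n}$. Otherwise, $\cB_n=\cB_{n-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by induction on $n$ and write $p=p_n$. The residues of the parents of $p$ are constant and non-zero on $\cB_{n-1}$. If $p\in Z_1$ or $p$ is tied, the same is then true of $\tu_p$, by Lemma~\ref{lm:tied} in the tied case. All three claims follow.

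Let $p$ be a fork. The set $\cB_{n-1}$ arises from $\cB$ by fixing some signs $\eps_{p'}$ with $p'\notin S\cup\{p\}$. So $\eps_p$ takes both values equally often on it. Lemma~\ref{lm:twoValues} below gives (i) and (iii).

For (ii), we may assume that $p=a$ is as in Lemma~\ref{lm:forkShape}(ii). Both cells listed there have the form $\{a,q,q'\}$ with $q+q'-2a=a-c$. Setting $z=\tm_q/\tm_a$, we get
\[
H_w/\tm_a=\tu_a+\frac{\lambda\,\tu_c}{z(1+z)}
\]
on $X_w$, for a constant $\lambda\neq0$. If $\tu_a\neq0$, then (P) forces a double zero, so $\tu_a=4\lambda\tu_c$. This value is constant on $\cB_n$.
\end{proof}

The values of the parents are those taken on $\cB_4$. Hence being critical does not depend on the chosen order.

\begin{lemma}\label{lm:twoValues}
Let $p$ be a fork, and let $\cA\subseteq\cB$ be a set on which $\eps_p$ takes both values. Suppose that for each parent $p'$ of $p$, we have $W_{p'}\neq\emptyset$, and $\tu_{p'}$ is constant and non-zero on $\cA$. Then $W_p$ is a point and there are exactly two admissible values. On $\cA$, the residue $\tu_p$ takes one of them where $\eps_p=1$ and the other where $\eps_p=-1$.
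\end{lemma}

\begin{proof}
Take $p=a$. We proceed in three steps.

\smallskip
\emph{Step 1. For $h\in\cA$ and $w\in\partial F_a$, the polynomial $H_w$ does not vanish identically on $X_w$.}
Suppose instead that $f_w$ divides $H_w$. Let $w'\neq w$ be a nearby point of $\partial F_a$. Only parents of $a$ are active at $w'$. So $H_{w'}$ is a non-zero polynomial, and it is the initial form of $H_w$ in the direction $w'-w$. Thus $f_{w'}$ divides $H_{w'}$.

It follows that the edge $e$ of $F_a$ through $w'$ overlaps an edge or leg of $\Lambda$ not bounding $R_a$. By Corollary~\ref{cor:legs}, this is the slope one edge $b|c$. By symmetry we may assume $e=[a,(2,0)]^\vee$. Then
\[
\tu_b\tm_b+\tu_c\tm_c=\lambda y\,(\tm_a+\tm_{(2,0)})\qquad\text{for some }\lambda\neq0.
\]

Let $v$ be the upper endpoint of $b|c$. We claim that $v\notin e$. The function $M_b-M_{(2,0)}$ depends only on the height and increases with it. It is non-negative on $W_b$, which is non-empty because $b$ is a parent of $a$. Since $\oR_b$ lies weakly below $v$, it is non-negative at $v$. So $v\in e$ would force $v^\vee=\{a,b,(2,0)\}$. The up leg of $\Lambda$ would then overlap $[a,b]^\vee$, contradicting Corollary~\ref{cor:legs}.

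Hence the upper endpoint $w''$ of $e$ is interior to $b|c$. Its dual cell is $\{a,(2,0),q\}$ with $q_1+q_2=3$. On $X_{w''}$ we obtain $H_{w''}/\tm_a=-\lambda y\,\tm_q/\tm_a$. This function has order 2 at the puncture pointing along $e$, whereas (P) requires an odd order. This contradiction completes Step 1.

\smallskip
\emph{Step 2. The set $W_a$ is a point, and $\tu_a$ determines $\eps_a$ on $\cA$.}
Let $h,h'\in\cA$. Suppose that $W_a=\emptyset$, or that $h$ and $h'$ have the same residue $\tu_a$. Then they give the same polynomial $H_w$ at every $w\in\partial F_a$. By Step 1, the ratio $h/h'$ reduces to 1 along $\partial F_a$, so $\eps_a(h)=\eps_a(h')$. Since both signs occur on $\cA$, the set $W_a$ is a point $w$. Moreover, lifts with opposite signs have different residues $\tu_a$, and these residues are admissible.

\smallskip
\emph{Step 3. There are at most two admissible values.}
Write $H_w/\tm_a=\tu_a-\phi$, where $\phi$ is a regular function on $X_w$ determined by the parents. By Lemma~\ref{lm:forkShape}(i) and (P), for an admissible $\lambda$ the function $\lambda-\phi$ has odd order at some puncture. So $\phi$ is not constant.

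Suppose that $\lambda_1,\lambda_2,\lambda_3$ are distinct and admissible. The ratios $(\lambda_i-\phi)/(\lambda_j-\phi)$ have even order everywhere on $\pr^1$. Hence all zeros of each $\lambda_i-\phi$ on $\pr^1$ have even order. Since $\operatorname{char}\resK\neq2$, we may factor out a power of Frobenius and assume that $\phi$ is separable, of degree $n\geq1$. It has at most three poles, so the Riemann--Hurwitz formula gives
\[
2n-2\ \geq\ \tfrac32n+\max(0,n-3).
\]
This demands both $n\geq4$ and $n\leq2$, which is absurd. The lemma follows from Steps 2 and 3.
\end{proof}

Call a fork \emph{primary} if all its parents lie in $S$. One more observation is needed to exclude the partition $3\,1^5$.

\begin{lemma}\label{lm:primary}
If there are three forks, then at least two of them are primary.
\end{lemma}

\begin{proof}
Here $|S|=1$, and the first fork in our order is primary. If it is not a parent, the second fork is primary too. Otherwise we may assume that the first fork is $a$, and that it is as in Lemma~\ref{lm:forkShape}(ii). Then $S=\{c\}$. We show that $d$ is primary.

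The set $\oR_a$ lies weakly below the point $w$ of $W_a$. The cell $w^\vee$ contains a point $(2,j)$ with $j\leq1$ and does not contain $d$. So $M_d<M_{(2,j)}$ on $\oR_a$. Thus $\oR_a\cap\oF_d=\emptyset$, and $a$ is not a parent of $d$.

Suppose that $b$ is a parent of $d$, and write $W_b=\{w'\}$. By Lemma~\ref{lm:forkShape}(ii) applied to $b$, exactly one other point is active at $w'$, and it is $a$ or $d$. It is not $d$, because $d$ cannot also be a parent of $b$. So $w'$ lies on the down leg $a|b$. The same lemma shows that its dual cell is $\{b,(3,0),d\}$ or $\{b,(2,0),(3,2)\}$.

The first cell is impossible because $\oR_a\cap\oF_d=\emptyset$. For the second, $M_d<M_{(3,2)}$ at all points weakly to the right of $w'$, and hence on $\oR_b$. So $b$ is not a parent of $d$ after all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
The statement on blocks is Proposition~\ref{pr:blocks}. Let $k\leq2$. Each $\cB_n$ is defined by conditions $g_p(h)=G_p$, so it is a union of fibers, and $\cB_4$ is the fiber over $G$. By Proposition~\ref{pr:chain}, deleting repetitions from $\cB_0\supseteq\dots\supseteq\cB_4$ gives the required chain, where $r$ is the number of critical forks.

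If $r=3$, then $|S|=1$, and Lemma~\ref{lm:primary} gives two primary critical forks $p,p'$. Each of them may be placed directly after the point of $S$ in the order. Hence on all of $\cB=\cL_S$, the sign $\eps_p$ is determined by whether $\tu_p$ vanishes, and likewise for $p'$. Both signs are then constant on each fiber, which therefore has at most two elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Table~\ref{tab:partitions} follows from Theorem~\ref{thm:refined}. For $k=2$, note that a block of size four is either a fiber or splits into two halves that are unions of fibers.

By the table, the only possible part that is not a power of two is 3. It occurs only when $k=1$, $r\in\{1,2\}$, and $\cA_0\smallsetminus\cA_1$ splits as $3+1$. The resulting partitions are $4\,3\,1$, $3\,2^2\,1$ and $3\,2\,1^3$. Examples~\ref{ex:honeycomb}, \ref{ex:close} and~\ref{ex:far} below realize all thirteen partitions.
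\end{proof}

\section{Realizing the thirteen lifting partitions}\label{sec:examples}

All curves in this section are defined over the original field $\K$. After rescaling the valuation, we choose $t\in\K$ with $\val(t)=1$. We also fix a unit $\zeta$ with residue $\tilde\zeta\neq\pm1$. We write $\lambda\approx\lambda'$ if $|\lambda-\lambda'|<|\lambda'|$. Square roots of elements $\approx1$ are taken $\approx1$.

\begin{example}[The partitions $8$, $4^2$, $4\,1^4$ and $1^8$]\label{ex:honeycomb}
Let $f=\sum\alpha_{ij}\,t^{i^2-ij+j^2}x^iy^j$, where $\alpha_{10},\alpha_{32},\alpha_{01},\alpha_{23}$ are units and all other $\alpha_{ij}$ equal 1. The Newton subdivision cuts each unit square along its diagonal of slope one. The class $S=I$ has $k=1$ and no forks, so its partition is $8$.

Now take $S=\{b,c\}$, so $k=2$, and consider the block with $Z_2=\{b\}$. The only triangle $\{b,q,q'\}$ with $q+q'-b\in I$ is $\{b,a,d\}$. By Lemma~\ref{lm:pinch}, both $b$ and $c$ are active at its dual vertex $w=(2,1)$, and $\tu_c=-4\tu_b$. Hence $\max(G_b+M_b,G_c+M_c)-M_a$ equals $\max(w_1,w_2+1)$ up to a constant.

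The hexagon $\oF_a$ has vertices $(1,0)$, $(2,0)$, $(2,1)$, $(1,2)$, $(0,2)$ and $(0,1)$. On it, this function is minimal only at $(1,0)$. The point $d$ is not active there, since otherwise $R_d$ would contain the point $w=(2,2)$ of $F_d$. As $W_a\neq\emptyset$, we get $W_a=\{(1,0)\}$, with $a,b,c$ active there. At this vertex $f_w=1+\tilde\alpha_{10}x+xy$, and on $X_w$ we have
\[
H_w/\tm_a=\tu_a+\tu_b(x-4y)=\tu_a+\tu_b\bigl(4\tilde\alpha_{10}+x+4/x\bigr).
\]
The admissible values are $4\tu_b(\pm1-\tilde\alpha_{10})$. So the fork $a$ is critical exactly when $\tilde\alpha_{10}=\pm1$. By symmetry, the fork $d$ is critical exactly when $\tilde\alpha_{32}=\pm1$.

Neither fork is a parent, by Lemma~\ref{lm:forkShape}(ii), so they can be ordered either way. By Proposition~\ref{pr:chain}, the block splits as $1^4$ if $\alpha_{10}=\alpha_{32}=1$. It is a single fiber if $\alpha_{10}=\alpha_{32}=\zeta$. The other block depends on $\alpha_{01}$ and $\alpha_{23}$ in the same way. We obtain $4^2$, $4\,1^4$ and $1^8$.
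\end{example}

For the other nine partitions we need control beyond initial forms. We use a degeneration in which eight tritangents can be written down exactly.

Choose $B,C,D,\sigma_1,\sigma_2,\tau_1,\tau_2\in\K^*$ with $\tau_i^2=1+\sigma_i^{-2}$, and assume that $\xi_1=\sigma_1^2$ and $\xi_2=\sigma_2^2$ are distinct. Set
\[
Q=\frac{2}{\sigma_1\tau_1-\sigma_2\tau_2},\qquad P=(1-\sigma_1\tau_1\sigma_2\tau_2)\,Q .
\]
Then $\xi_1$ and $\xi_2$ are the roots of $(P+Qx)^2-4(x+1)$. Consider
\begin{equation}\label{eq:family}
f=f_0+f_1y+sf_2y^2+s^2f_3y^3+s^2e(x,y),
\end{equation}
where
\[
f_0=-1+(B^2-1)x+x(x+1)(C^2x-D),\quad f_1=x(x+1),\quad f_2=x(P+Qx),\quad f_3=x,
\]
and $e$ is supported on the seven remaining points of $\Delta$.

\begin{lemma}\label{lm:limit}
Let $i\in\{1,2\}$ and $\beta,\delta\in\{\pm1\}$, and assume $\tau_i-\beta B+\delta C\sigma_i\tau_i\neq0$. As $s$ and $e$ tend to zero, $V(f)$ has a tritangent converging to
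\[
\ell_{i,\beta,\delta}=(x-\xi_i)\,y-U'x+\xi_iU,
\]
where
\begin{equation}\label{eq:UU}
U=D-(\tau_i-\beta B)^2-2\delta C/\sigma_i,\qquad
U'=D+2\delta C\sigma_i(1-\beta B\tau_i)+C^2\sigma_i^2\tau_i^2 .
\end{equation}
For distinct triples $(i,\beta,\delta)$ these forms are distinct.
\end{lemma}

\begin{proof}
Write $\ell=Ty+L$ with $T=x-\xi$ and $L=\lambda_0+\lambda_1x$. If $L(\xi)\neq0$, then $x$ is a coordinate on $V(\ell)$. In that case $\ell$ is tritangent as soon as
\[
T^3f(x,-L/T)=(T-s\eta)^2N^2
\]
for some scalar $\eta$ and some quadratic polynomial $N(x)$.

Expand the difference of the two sides in powers of $T$. Divide the constant coefficient by $s^2$ and the linear one by $s$. This gives seven polynomial equations in the seven unknowns $\xi,\eta,L,N$, depending polynomially on $s$ and $e$. At $s=e=0$ they read
\[
f_0T-f_1L=N^2,\qquad (f_2L^2+2\eta N^2)(\xi)=0,\qquad (f_3L^3+\eta^2N^2)(\xi)=0.
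\]
Given the first equation, where $N(\xi)\neq0$ the last two are equivalent to $\eta=(f_2L/2f_1)(\xi)$ and $(f_2^2-4f_1f_3)(\xi)=0$. The latter has the simple root $\xi=\xi_i$.

The first equation says that $N^2$ and $f_0T$ have the same values at $0$ and $-1$ and the same leading coefficient, and that $L=(f_0T-N^2)/f_1$. The three conditions on $N$ have the simple solution with $N(0)=\sigma_i$, $N(-1)=\beta B\sigma_i\tau_i$ and leading coefficient $\delta C$, namely
\[
N=\sigma_i+(\sigma_i+\delta C-\beta B\sigma_i\tau_i)\,x+\delta Cx^2 .
\]
It satisfies $N(\xi_i)=\sigma_i^3\tau_i(\tau_i-\beta B+\delta C\sigma_i\tau_i)\neq0$. The coefficients of $x$ and $x^3$ in $f_0T-N^2$ are $\lambda_0=\xi_iU$ and $\lambda_1=-U'$.

The system is thus triangular with simple roots, so its Jacobian is invertible at this solution. By Hensel's lemma, the solution persists for small $s$ and $e$. Finally, $\ell$ determines $\xi$ and $N^2$, and hence $(i,\beta,\delta)$.
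\end{proof}

We now fix units $\kappa,\mu,\rho$ and set
\[
\sigma_1=t^{-1},\quad\tau_1=\sqrt{1+t^2},\quad B=\tau_1-t^3\sqrt{1-\mu t^2/2},\quad C=\kappa t^7/4,\quad D=t^6 .
\]
For the second root we make one of two choices:
\begin{enumerate}[(I)]
\item $\tau_2=B+t^3$, and $\sigma_2\approx t^{-1}$ is given by $\sigma_2^{-2}=\tau_2^2-1$. Then $\tau_2-\tau_1\approx\mu t^5/4$ and $t\sigma_2-1\approx-\mu t^3/4$, so $\val(P)=-4$ and $\val(Q)=-2$.
\item $\sigma_2=4\rho t^{-3}$ and $\tau_2=\sqrt{1+\sigma_2^{-2}}$. Then $\val(P)=-1$ and $\val(Q)=3$.
\end{enumerate}
In both cases $\val(\tau_i\pm B)\leq3<\val(C\sigma_i)$, so Lemma~\ref{lm:limit} applies to all eight triples. We take $s\neq0$ sufficiently small. We then choose non-zero coefficients of $e$ at $(0,1)$, $(0,2)$, $(0,3)$, $(3,1)$, $(2,3)$, $(3,2)$ and $(3,3)$, in this order, each sufficiently small in terms of all earlier choices.

\begin{lemma}\label{lm:sameClass}
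With these choices, $\Gamma$ is smooth, and the eight tritangents of Lemma~\ref{lm:limit} form the set $\cL_{\{c,d\}}$.
\end{lemma}

\begin{proof}
First ignore $e$. For small $s$, the Newton subdivision refines the one induced by the heights $\max(0,j-1)$ on the nine remaining points $(i,j)$. The coefficients of $f_0$ have valuations $0,2,6,14$, and those of $f_1$ are units. So both choices give the eight triangles
\begin{gather*}
\{(i,0),(i+1,0),b\}\ \ (i=0,1,2),\qquad \{(0,0),a,b\},\qquad\{(0,0),a,c\},\\
\{(0,0),c,(1,3)\},\qquad\{a,b,c\},\qquad\{(3,0),b,d\}.
\end{gather*}
The parallelogram with vertices $b,d,(1,3),c$ is cut along $[c,d]$ for (I) and along $[b,(1,3)]$ for (II). Each point in the support of $e$ lies outside the convex hull of the earlier points, and adding it only attaches cones over the visible boundary edges. We obtain a triangulation using all 16 lattice points, which is therefore unimodular.

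At the vertex dual to $\{a,b,c\}$ we have $|x|=1<|\xi_i|$, and $|y|\to\infty$ as $s\to0$. So this vertex lies in $R_c$ for each of the eight tritangents. Hence $c\in S$ and $a,b\notin S$. At the vertex dual to $\{(3,0),b,d\}$, both $|x|$ and $|y|$ tend to infinity. So it lies in $R_d$, and $d\in S$.
\end{proof}

It remains to group the eight triples by the valuations of $(\xi_i,U,U')$. For small $s$ and $e$ this grouping is the lifting partition, provided any triple with $UU'=0$ is alone in its group. That will be so in all cases below.

\begin{example}[The partitions $4\,3\,1$, $4\,2^2$, $4\,2\,1^2$, $3\,2^2\,1$ and $3\,2\,1^3$]\label{ex:close}
Make choice (I). For $\beta=1$, formula~\eqref{eq:UU} gives $U'\approx t^6$ and
\[
U=\tfrac12t^8(\mu-\delta\kappa)\quad\text{for }i=1,\qquad\quad U\approx-\tfrac12\delta\kappa t^8\quad\text{for }i=2.
\]
These four triples split as $3+1$ if $\tilde\mu=\pm\tilde\kappa$, and they form one group otherwise.

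For $\beta=-1$ we have $U\approx-4$, so these four triples are separated from the previous ones. Put $\nu_i=t\sigma_i(1+B\tau_i)/2$. Then $\nu_i\approx1$ is independent of $\kappa$, we have $\val(\nu_1-\nu_2)=3$, and
\[
U'=t^6\bigl(1+\delta\kappa\nu_i+O(t^6)\bigr).
\]
Three values of $\kappa$ give the following groupings for $\beta=-1$.
\[
\begin{array}{c|c|c}
\kappa&\text{valuations of }U'/t^6&\text{grouping}\\ \hline
\zeta&0,0,0,0&4\\
(1+t)/\nu_1&0,0,1,1&2+2\\
(1+t^4)/\nu_1&0,0,3,4&2+1+1
\end{array}
\]
The residue of $\kappa$ is $\tilde\zeta$ in the first row and $1$ in the other two. Choosing $\mu\in\{1,\zeta\}$, we can combine each row with either $3+1$ or $4$. This yields the five partitions listed.
\end{example}

\begin{example}[The partitions $2^4$, $2^3\,1^2$, $2^2\,1^4$ and $2\,1^6$]\label{ex:far}
Make choice (II). Formula~\eqref{eq:UU} gives the following values. The last column records when the two signs $\delta$ lead to different valuations.
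\[
\begin{array}{c|c|c|c}
(i,\beta)&U&U'&\text{the pair splits}\\ \hline
(1,1)&\tfrac12t^8(\mu-\delta\kappa)&\approx t^6&\text{iff }\tilde\mu=\pm\tilde\kappa\\
(1,-1)&\approx-4&t^6(1+\delta\kappa+O(t))&\text{iff }\tilde\kappa=\pm1\\
(2,1)&\approx-t^4/4&t^6(1-\delta\kappa\rho+O(t))&\text{iff }\tilde\kappa\tilde\rho=\pm1\\
(2,-1)&\approx-4&\approx4\delta\kappa\rho t^4&\text{never}
\end{array}
\]
The four pairs are separated from one another by the valuations of $\xi_i$ and $U$. The three splitting conditions can be imposed independently. So any number of pairs from zero to three can split, which yields the four partitions listed.
\end{example}

\begin{remark}\label{rm:open}
In these examples, a lift with a vanishing coefficient is alone in its fiber. A general automorphism of $\pr^1\times\pr^1$ close to the identity therefore preserves the partition and makes all coefficients non-zero. Tritangents vary continuously with $f$, so the partition is then constant near $f$. Thus each of the thirteen partitions occurs on a non-empty set of polynomials that is open in the valuation topology, with all eight lifts tropicalizing into $\RR^3$. In particular, none of them can be avoided by imposing a non-empty Zariski open condition on $f$.
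\end{remark}

\begin{thebibliography}{99}

\bibitem{BPR1} M.~Baker, S.~Payne and J.~Rabinoff, \emph{On the structure of nonarchimedean analytic curves}, arXiv:1404.0279.

\bibitem{BPR2} M.~Baker, S.~Payne and J.~Rabinoff, \emph{Nonarchimedean geometry, tropicalization, and metrics on curves}, arXiv:1104.0320.

\bibitem{CLMR} M.~A.~Cueto, Y.~Len, H.~Markwig and Y.~Ren, \emph{Tropical methods for building real space sextics with totally real tritangent planes}, arXiv:2512.24277.

\bibitem{CM} M.~A.~Cueto and H.~Markwig, \emph{Combinatorics and real lifts of bitangents to tropical quartic curves}, arXiv:2004.10891.

\bibitem{CMR} M.~A.~Cueto, H.~Markwig and Y.~Ren, \emph{A lifting partition theorem for tropical tritangent classes to smooth space sextic curves}, arXiv:2605.19905.

\bibitem{Gei} A.~Geiger, \emph{Real tropical quartics and their bitangents: counting with patchworking}, arXiv:2503.22390.

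\bibitem{HL} C.~Harris and Y.~Len, \emph{Tritangent planes to space sextics: the algebraic and tropical stories}, arXiv:1701.02353.

\bibitem{JL} D.~Jensen and Y.~Len, \emph{Tropicalization of theta characteristics, double covers, and Prym varieties}, arXiv:1606.02282.

\bibitem{LM} Y.~Len and H.~Markwig, \emph{Lifting tropical bitangents}, arXiv:1708.04480.

\bibitem{Mum} D.~Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{4} (1971), 181--192.

\bibitem{Zha} I.~Zharkov, \emph{Tropical theta characteristics}, in: Mirror symmetry and tropical geometry, Contemp. Math. \textbf{527}, Amer. Math. Soc., 2010, 165--168.

\end{thebibliography}

\end{document}
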